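\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Diameter, degree and volume of positively curved graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $d$-regular graph with positive Lin--Lu--Yau curvature has diameter less than $11d/6$. The best previous bound was $2d-2$. Thus the Bonnet--Myers bound $2d$ is not asymptotically sharp. More generally, a graph of large diameter $D$ can nearly attain the Bonnet--Myers bound only if its maximal degree is at least $(1-o(1))D$, and hypercubes show that this threshold is optimal. The proof compares two volume estimates. The upper one gives at most $(2\sqrt2)^d$ vertices in the regular case, where Gamlath, Liu, Lu and Yuan conjectured $(\sqrt5)^d$; their conjecture itself is not settled here. The lower one comes from a transport-entropy inequality which is sharp on hypercubes.
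\end{abstract}

\maketitle

\section{Introduction}

Controlling the size of a graph by a local curvature condition is a much studied problem, see for instance \cite{BRT, CKKLMP, GLLY, LLY, Oll, Paeng}. The basic result is the Bonnet--Myers theorem of Ollivier \cite{Oll} and Lin, Lu and Yau \cite{LLY}: if every edge of a connected graph has curvature at least $\kappa>0$, then its diameter $D$ satisfies
\begin{equation}\label{eq:BM}
    D\leq \frac{2}{\kappa}.
\end{equation}
In this article, curvature always means Lin--Lu--Yau curvature, and a graph is called \emph{positively curved} if all its edges have positive curvature.

On a $d$-regular graph, curvatures of edges are integer multiples of $1/d$. Hence (\ref{eq:BM}) gives $D\leq 2d$ for every positively curved $d$-regular graph. This bound from 2011 was recently improved to $D\leq 2d-2$ by Brooks, Johnson, Linz, Liu, Lu and Vaughn \cite{BJLLLV}, who analyzed the edges along a diametral path. On the other side, hypercubes and Cartesian powers of the $5$-cycle have $D=d$. These results leave open whether the factor $2$ is asymptotically correct. Our first theorem shows that it is not.

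\begin{thm}\label{thm:regular}
Let $G$ be a finite connected positively curved $d$-regular graph. Then its diameter satisfies
\[
    D<\frac{11}{6}\,d.
\]
\end{thm}

The reason is a constraint on the degree which does not require regularity. Cushing, Kamtue, Koolen, Liu, M\"unch and Peyerimhoff \cite{CKKLMP} proved that a $d$-regular graph with exact equality in (\ref{eq:BM}) has $D\leq d$. We prove a stable version of this fact for all graphs. Logarithms are to base $2$ throughout, and $h(\varepsilon):=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$.

\begin{thm}\label{thm:threshold}
Let $G$ be a finite connected graph with curvature at least $\kappa>0$, maximal degree $d$, minimal degree $\delta$ and diameter $D$. Define $\varepsilon\in[0,1/2)$ by $D=(1-2\varepsilon)\cdot 2/\kappa$. Then we have
\begin{equation}\label{eq:threshold}
    \big(1-2h(\varepsilon)\big)D\leq (1+4\varepsilon)\,d+2\log\frac{d}{\delta}.
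\end{equation}
In particular, any sequence of graphs with $D\to\infty$ and $\kappa D\to 2$ satisfies $\liminf d/D\geq 1$.
\end{thm}

Equality holds in (\ref{eq:threshold}) for every hypercube.

Both theorems rest on a volume estimate. Gamlath, Liu, Lu and Yuan \cite{GLLY} proved that a graph with curvature at least $\kappa>0$ and without $3$- and $5$-cycles has at most $2^{2/\kappa}$ vertices, and You \cite{You} extended this to all triangle-free graphs. Complete graphs show that the degree must enter when triangles are allowed. It is conjectured in \cite{GLLY} that a positively curved graph of maximal degree $d$ has at most $C^d$ vertices, and further that one can take $C=\sqrt5$. We obtain the following estimate, with no restriction on triangles. Here $\vol(G)$ is the sum of the degrees.

\begin{thm}\label{thm:volume}
Let $G=(V,E)$ be a finite connected graph with curvature at least $\kappa>0$ and maximal degree $d$. Let $\omega>1$ be the solution of $\omega^{-1}+\omega^{-\kappa d}=1$. Then we have
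\begin{equation}\label{eq:volume}
    \vol(G)\leq d\,\omega^{3d/2}.
\end{equation}
In particular, a positively curved $d$-regular graph satisfies $|V|\leq (2\sqrt2)^d$.
\end{thm}

For a $d$-regular graph with $\kappa=2/d$, this reads $|V|\leq 2.059^d$, while the hypercube has $2^d$ vertices. See Example \ref{ex:Hamming} for further comparisons.

We stress what is not proved. We do not determine the optimal constant in Theorem \ref{thm:regular}, and we do not reach the base $\sqrt5$. For irregular graphs, we obtain a bound $C^d$ only when $\kappa d$ is bounded below or the number of distinct degrees is bounded. In general we get $d^{(3/4+o(1))d}$ (see Subsection \ref{sec:irregular}).

The upper volume bound builds on the recent proofs of polynomial growth under non-negative curvature \cite{BCH, DLZ, Zhao}. The idea of ordering geodesics and lowering the distance function on discarded branches is due to Bai, Cheng and Hua \cite{BCH}. The observation that each edge is then counted exactly once is due to Zhao \cite{Zhao}. An exponential bound for regular graphs, with a larger base, already follows from those works. For example, \cite[(4)]{Zhao} and $D\leq 2d$ give $|V|\leq\binom{4d+1}{2d+1}$. We combine the two ideas with the gain from positive curvature and an entropy count. The size of the base matters, because our argument improves on $D\leq 2d$ only for a base below $4$. The second ingredient is a transport-entropy inequality with the exact binomial rate function (Theorem \ref{thm:transport}). Its Gaussian consequence is too weak for this purpose.

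\section{Preliminaries}

Let $G=(V,E)$ be a finite simple connected graph with at least two vertices, and let $\dist$ be its graph distance. We write $x\sim y$ for adjacent vertices and $d_x$ for the degree of $x$. We put $d:=\max_x d_x$, $\delta:=\min_x d_x$, and
\[
    \vol(G):=\sum_{x\in V}d_x=2|E|,\qquad \pi(x):=\frac{d_x}{\vol(G)}.
\]
The Laplacian is given by $\Delta g(x):=\frac{1}{d_x}\sum_{y\sim x}(g(y)-g(x))$. For any $g,u:V\to\mathbb{R}$, it satisfies
\begin{equation}\label{eq:Green}
    \sum_{x\in V}\pi(x)g(x)\Delta u(x)=-\frac{1}{\vol(G)}\sum_{\{x,y\}\in E}(g(x)-g(y))(u(x)-u(y)).
\end{equation}
A function $g$ is $1$-Lipschitz if $|g(x)-g(y)|\leq 1$ whenever $x\sim y$. The transportation distance between two probability measures on $V$ is
\[
    W(\mu,\nu):=\max\Big\{\sum_{x\in V}g(x)(\mu(x)-\nu(x)):\ g \text{ is $1$-Lipschitz}\Big\}.
\]

\begin{defn}[\cite{LLY}]\label{def:LLY}
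Let $\mu_x^t$ be the measure with mass $1-t$ at $x$ and mass $t/d_x$ at each neighbor of $x$. The curvature of an edge $\{x,y\}$ is
\[
    \kappa(x,y):=\lim_{t\downarrow 0}\frac{1-W(\mu_x^t,\mu_y^t)}{t}.
\]
We say that $G$ has curvature at least $\kappa$ if $\kappa(x,y)\geq\kappa$ for every edge.
\end{defn}

The following formula is due to M\"unch and Wojciechowski.

\begin{lem}[{\cite[Theorem 2.1]{MW}}]\label{lem:MW}
For any edge $\{x,y\}$, we have
\[
    \kappa(x,y)=\inf\big\{\Delta g(x)-\Delta g(y):\ g \text{ is $1$-Lipschitz and } g(y)-g(x)=1\big\}.
\]
\end{lem}

We need three standard facts and include their short proofs.

\begin{lem}\label{lem:integer}
A positively curved graph has curvature at least $1/d^2$. If it is regular, then it has curvature at least $1/d$.
\end{lem}
\begin{proof}
If $g$ is admissible in Lemma \ref{lem:MW}, then so is $\lfloor g+\theta\rfloor$ for each $\theta$, and $g=\int_0^1\lfloor g+\theta\rfloor\,d\theta$. So the infimum may be taken over integer-valued functions. Hence $\kappa(x,y)=a/d_x-b/d_y$ for some integers $a,b$.
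\end{proof}

For a vertex $o$, we denote its mean distance by
\[
    m(o):=\sum_{z\in V}\pi(z)\,\dist(o,z).
\]
Note that $m(o)=W(\mathbf{1}_o,\pi)$, where $\mathbf{1}_o$ is the point mass at $o$.

\begin{lem}\label{lem:mean}
There is a vertex $o$ with $m(o)\geq D/2$. If $G$ has curvature at least $\kappa>0$, then $m(o)\leq 1/\kappa$ for every vertex $o$.
\end{lem}
\begin{proof}
If $\dist(o,o')=D$, then $m(o)+m(o')\geq D$ by the triangle inequality. For the second claim, let $f:=\dist(o,\cdot)$. Then $\Delta f(o)=1$, and Lemma \ref{lem:MW} along a geodesic from $o$ to $z$ gives $\Delta f(z)\leq 1-\kappa f(z)$. Now average over $z$ and use $\sum_z\pi(z)\Delta f(z)=0$.
\end{proof}

Let $P_t:=e^{t\Delta}$ be the heat semigroup. For a probability measure $\mu=u\pi$, we write $\mu_t:=(P_tu)\pi$.

\begin{lem}\label{lem:contraction}
If $G$ has curvature at least $\kappa$, then $W(\mu_t,\pi)\leq e^{-\kappa t}W(\mu,\pi)$ for all $t\geq 0$.
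\end{lem}
\begin{proof}
By Definition \ref{def:LLY}, the operator $\mathrm{Id}+s\Delta$ multiplies Lipschitz constants by at most $1-\kappa s+o(s)$ as $s\downarrow0$. Hence $P_t=\lim_{n}(\mathrm{Id}+t\Delta/n)^n$ multiplies them by at most $e^{-\kappa t}$. By (\ref{eq:Green}), $P_t$ is self-adjoint with respect to $\pi$. So $\sum g\,(\mu_t-\pi)=\sum (P_tg)(\mu-\pi)$ for every $g$, and the claim follows.
\end{proof}

\section{Upper bounds for the volume}

\subsection{Coding vertices along geodesics}
Fix a vertex $o$ and put $f:=\dist(o,\cdot)$. We call $y$ a \emph{child} of $x$, and $x$ a \emph{parent} of $y$, if $x\sim y$ and $f(y)=f(x)+1$. An edge $\{x,y\}$ is \emph{horizontal} if $f(x)=f(y)$. Let $C(x)$ be the set consisting of $x$, its children, their children, and so on. A set $U\subseteq V$ is \emph{closed} if $C(x)\subseteq U$ for every $x\in U$.

For a closed set $U$, the function
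\[
    f_U:=f-\mathbf{1}_U
\]
is $1$-Lipschitz. Indeed, its increment from a parent to a child is $0$ or $1$, and it changes by at most $1$ along a horizontal edge.

We assign a binary word $w(z)$ to each vertex $z$ by the following procedure, which is a reformulation of the ordered geodesic tree of \cite{BCH}. The state is a pair $(x,U)$, initially $(o,\emptyset)$. If $x$ has no child outside $U$, we stop. Otherwise, let $y$ be the first such child in a fixed ordering of $V$.
\begin{itemize}
    \item If $z\in C(y)$, we write the letter $1$ and pass to the state $(y,U)$.
    \item If $z\notin C(y)$, we write the letter $0$ and pass to the state $(x,U\cup C(y))$.
\end{itemize}
Both moves preserve the property that
\begin{equation}\label{eq:invariant}
    U \text{ is closed and } z\in C(x)\setminus U.
\end{equation}
In particular, $x\notin U$ at all times. Each move increases $f(x)$ or $|U|$, so the procedure stops. It can stop only at $x=z$. For if $x\neq z$, then $z\in C(y)$ for some child $y$ of $x$, and $y\notin U$ by (\ref{eq:invariant}).

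We denote the final state by $(z,U_z)$. The word $w(z)$ contains exactly $f(z)$ ones. Let $q(z)$ be its number of zeros.

\begin{lem}\label{lem:Kraft}
For any $p\in(0,1)$, we have $\sum_{z\in V}p^{f(z)}(1-p)^{q(z)}\leq 1$.
\end{lem}
\begin{proof}
The state is determined by the letters written so far. If $w(z)$ is a prefix of $w(z')$, then the procedure for $z'$ reaches $(z,U_z)$ and stops there, so $z'=z$. Consider an infinite sequence of independent letters, each equal to $1$ with probability $p$. The events that it begins with $w(z)$, $z\in V$, are therefore disjoint, and their probabilities are the terms of the sum.
\end{proof}

\begin{lem}\label{lem:drop}
If $G$ has curvature at least $\kappa\geq0$, then for all $z\in V$ we have
\[
    \Delta f_{U_z}(z)\leq 1-\kappa f(z)-\frac{q(z)}{d}.
\]
\end{lem}
\begin{proof}
We follow the quantity $\Delta f_U(x)$ through the procedure. Its initial value is $\Delta f(o)=1$.

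When the letter $1$ is written, both $x$ and $y$ lie outside $U$. So $f_U(y)-f_U(x)=1$, and Lemma \ref{lem:MW} gives $\Delta f_U(y)\leq \Delta f_U(x)-\kappa$.

When the letter $0$ is written, the function $f_U$ keeps its value at $x$, since $x\notin C(y)$. It decreases by $1$ at the neighbor $y$, and it increases nowhere. So $\Delta f_U(x)$ decreases by at least $1/d_x\geq 1/d$.
\end{proof}

The next lemma is the counting observation of \cite[Section 4]{Zhao} in our setting.

\begin{lem}\label{lem:half}
We have $\sum_{z\in V}\pi(z)\,\Delta f_{U_z}(z)=-\frac12$.
\end{lem}
\begin{proof}
All children of $z$ lie in $U_z$, because the procedure has stopped. No parent of $z$ lies in $U_z$, because $U_z$ is closed and $z\notin U_z$. Hence
\begin{equation}\label{eq:final}
    -d_z\,\Delta f_{U_z}(z)=\#\{\text{parents of }z\}+\#\{z'\in U_z:\ z'\sim z,\ f(z')=f(z)\}.
\end{equation}

Let $z\neq z'$. Neither of $w(z),w(z')$ is a prefix of the other, so the two procedures first differ at a common state $(x,U)$ with a tested child $y$. Say $z\in C(y)$ and $z'\notin C(y)$. Then $z\in C(y)\subseteq U_{z'}$. On the other hand, every vertex tested later in the procedure for $z$ lies in $C(y)$, so $U_z\subseteq U\cup C(y)$. Since $z'\notin U$ by (\ref{eq:invariant}), we get $z'\notin U_z$.

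Thus exactly one of $z\in U_{z'}$ and $z'\in U_z$ holds. When (\ref{eq:final}) is summed over $z$, each horizontal edge is counted once by the second term, and each other edge once by the first. The sum is therefore $|E|=\vol(G)/2$.
\end{proof}

\subsection{Volume estimate}
The three lemmas combine into the following inequality.

\begin{thm}\label{thm:coding}
Let $G$ have curvature at least $\kappa\geq 0$. For any $o\in V$ and $p\in(0,1)$, we have
\begin{equation}\label{eq:coding}
    \log\frac{\vol(G)}{d}\leq m(o)\log\frac1p+d\left(\frac32-\kappa\, m(o)\right)\log\frac{1}{1-p}.
\end{equation}
\end{thm}
\begin{proof}
Averaging Lemma \ref{lem:drop} with respect to $\pi$ and using Lemma \ref{lem:half}, we obtain
\begin{equation}\label{eq:zeros}
    \sum_{z}\pi(z)q(z)\leq d\left(\frac32-\kappa\, m(o)\right).
\end{equation}
By the concavity of the logarithm and Lemma \ref{lem:Kraft},
\[
    \sum_z\pi(z)\log\frac{p^{f(z)}(1-p)^{q(z)}}{\pi(z)}\leq\log\sum_z p^{f(z)}(1-p)^{q(z)}\leq 0.
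\]
Since $1/\pi(z)\geq \vol(G)/d$, this gives
\[
    \log\frac{\vol(G)}{d}\leq m(o)\log\frac1p+\Big(\sum_z\pi(z)q(z)\Big)\log\frac1{1-p}.
\]
Inserting (\ref{eq:zeros}) yields (\ref{eq:coding}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Choose $p=\omega^{-\kappa d}$, so that $1-p=\omega^{-1}$. The terms containing $m(o)$ in (\ref{eq:coding}) cancel, which leaves (\ref{eq:volume}). If $G$ is regular and positively curved, we may take $\kappa=1/d$ by Lemma \ref{lem:integer}. Then $\omega=2$ and $\vol(G)/d=|V|$.
\end{proof}

For large $\kappa d$, another choice of $p$ is better.

\begin{cor}\label{cor:large}
Let $G$ have curvature at least $\kappa$, where $\kappa d\geq 13$. Then we have
\[
    \vol(G)\leq d\left(e\Big(1+\frac{\kappa d}{2}\Big)\right)^{1/\kappa}.
\]
\end{cor}
\begin{proof}
Put $s:=\kappa d$ and $p:=2/(s+2)$. The coefficient of $m(o)$ in (\ref{eq:coding}) is $\log(1+s/2)-s\log(1+2/s)$. It is non-negative, since $(1+2/s)^s\leq e^2\leq 1+s/2$. By Lemma \ref{lem:mean}, we may thus replace $m(o)$ by $1/\kappa$. The right hand side becomes
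\[
    \frac1\kappa\left(\log\Big(1+\frac s2\Big)+\frac s2\log\Big(1+\frac2s\Big)\right)\leq\frac1\kappa\log\left(e\Big(1+\frac s2\Big)\right).\qedhere
\]
\end{proof}

\begin{example}\label{ex:Hamming}
By the product formula in \cite{LLY}, the Cartesian power $C_5^n$ has $\kappa d=1$, and the Hamming graph $K_s^n$ has $\kappa d=s$. The table compares their values of $|V|^{1/d}$ with the upper bound $\omega^{3/2}$ from Theorem \ref{thm:volume}, rounded to three decimals.
\[
\begin{array}{c|cccc}
 G & C_5^n & K_2^n & K_3^n & K_4^n\\ \hline
 |V|^{1/d} & 2.236 & 2.000 & 1.732 & 1.587\\
 \omega^{3/2} & 2.828 & 2.058 & 1.774 & 1.622
\end{array}
\]
Moreover, $K_s^n$ has at least $s^{1/\kappa}$ vertices. So the base in Corollary \ref{cor:large} is optimal up to a factor which tends to $e/2$ as $s\to\infty$.
\end{example}

\section{Volume and diameter}

\subsection{A transport-entropy inequality}
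For $s\in[0,1]$, we define
\[
    I(s):=(1+s)\log(1+s)+(1-s)\log(1-s)=2-2h\Big(\frac{1-s}{2}\Big).
\]
The derivative $I'(s)=\log\frac{1+s}{1-s}$ is non-negative and increasing on $[0,1)$. The function $sI'(s)$ is convex there, since its Taylor coefficients are non-negative. Also $I(s)\geq s^2$, since $I''\geq 2$. For a probability measure $\mu=u\pi$, we write $\Ent(\mu):=\sum_x\pi(x)u(x)\log u(x)\geq 0$.

\begin{thm}\label{thm:transport}
Let $G$ have curvature at least $\kappa>0$. For any probability measure $\mu$ on $V$, we have $\kappa W(\mu,\pi)\leq 1$ and
\[
    I\big(\kappa W(\mu,\pi)\big)\leq\kappa\,\Ent(\mu).
\]
In particular, it holds for every $o\in V$ that
\begin{equation}\label{eq:lower}
    I\big(\kappa\, m(o)\big)\leq\kappa\log\frac{\vol(G)}{d_o}.
\end{equation}
\end{thm}

\begin{proof}
Write $\mu=u\pi$, $u_t:=P_tu$ and $W(t):=W(\mu_t,\pi)$. Since $G$ is connected, $u_t>0$ for $t>0$. For $t>0$ and an edge $e=\{x,y\}$, put
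\[
    a_e:=\frac{u_t(x)+u_t(y)}{\vol(G)},\qquad s_e:=\frac{|u_t(x)-u_t(y)|}{u_t(x)+u_t(y)}\in[0,1).
\]
Then $\sum_ea_e=\sum_x\pi(x)u_t(x)=1$. We set $v(t):=\sum_ea_es_e<1$.

We first estimate the decay of the entropy. By (\ref{eq:Green}) and Jensen's inequality,
\begin{align}\label{eq:production}
    -\frac{d}{dt}\Ent(\mu_t)&=\frac{1}{\vol(G)}\sum_{\{x,y\}\in E}(u_t(x)-u_t(y))\log\frac{u_t(x)}{u_t(y)}\notag\\
    &=\sum_ea_e\,s_eI'(s_e)\ \geq\ v(t)\,I'(v(t)).
\end{align}

Next, we bound $v(t)$ from below. For a $1$-Lipschitz function $g$, (\ref{eq:Green}) gives $\big|\frac{d}{dt}\sum_xg(x)\mu_t(x)\big|\leq v(t)$. Hence, for $t<t'$,
\[
    |W(t')-W(t)|\leq W(\mu_{t'},\mu_t)\leq\int_t^{t'}v(r)\,dr.
\]
So $W(t)$ is a Lipschitz function of $t$. Lemma \ref{lem:contraction}, applied to $\mu_t$, gives $W(t')\leq e^{-\kappa(t'-t)}W(t)$. Therefore, at each $t>0$ where $W$ is differentiable, we have
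\begin{equation}\label{eq:speed}
    \kappa W(t)\leq -W'(t)\leq v(t).
\end{equation}
By continuity, $\kappa W(t)\leq v(t)<1$ for all $t>0$, and $\kappa W(0)\leq 1$.Combining (\ref{eq:production}) with (\ref{eq:speed}), we obtain for almost every $t>0$ that
\[
    -\frac{d}{dt}\Ent(\mu_t)\geq -W'(t)\,I'(\kappa W(t))=-\frac1\kappa\frac{d}{dt}I(\kappa W(t)).
\]
The function $I(\kappa W(t))$ is Lipschitz on each compact interval $[t_0,t_1]\subset(0,\infty)$. Integrating over it and using $\Ent(\mu_{t_1})\geq0$ yields
\[
    \kappa\,\Ent(\mu_{t_0})\geq I(\kappa W(t_0))-I(\kappa W(t_1)).
\]
Now let $t_0\to0$ and $t_1\to\infty$, and note that $W(t_1)\to 0$. The inequality (\ref{eq:lower}) is the case $\mu=\mathbf{1}_o$.
\end{proof}

\begin{rem}
On the hypercube $K_2^n$ we have $\kappa=2/n$ and $m(o)=n/2$, so equality holds in (\ref{eq:lower}). Deriving transport inequalities along the heat flow is an idea of Otto and Villani \cite{OV}. Inequalities with a quadratic rate function under Ollivier curvature, and the corresponding Gaussian concentration, can be found in \cite{DGW, ELL, FS, JMR}.
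\end{rem}

\subsection{Diameter bounds}
We now compare the upper and lower bounds on the volume.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
By Lemma \ref{lem:integer}, we may take $\kappa=1/d$. For every vertex $o$, (\ref{eq:lower}) and Theorem \ref{thm:volume} give
\[
    I\Big(\frac{m(o)}{d}\Big)\leq\frac{\log|V|}{d}\leq\frac32.
\]
We claim that $I(11/12)>3/2$. This is equivalent to $h(1/24)<1/4$, and hence to $(24/23)^{23}<8/3$. The last inequality holds because
\[
    23\ln\frac{24}{23}\leq 1-\frac1{46}+\frac{1}{3\cdot 23^2}<0.979<0.980<\ln\frac83.
\]
As $I$ is increasing, we conclude that $m(o)<11d/12$ for all $o$. By Lemma \ref{lem:mean}, $D<11d/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Choose $o$ with $m(o)\geq D/2$. Taking $p=1/2$ in (\ref{eq:coding}) and using $d_o\geq\delta$, we have
\[
    \log\frac{\vol(G)}{d_o}\leq m(o)+d\left(\frac32-\kappa\,m(o)\right)+\log\frac d\delta.
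\]
Together with (\ref{eq:lower}), this shows that $s=\kappa\,m(o)\in[0,1]$ satisfies
\begin{equation}\label{eq:key}
    I(s)-s\leq\kappa d\left(\frac32-s\right)+\kappa\log\frac d\delta.
\end{equation}
The right hand side is positive and decreasing on $[0,1]$. Since $I'(1/3)=1$, the left hand side is non-positive on $[0,1/3]$ and increasing on $[1/3,1]$. So (\ref{eq:key}) holds for all $s\in[0,\kappa\,m(o)]$. In particular it holds for $s=\kappa D/2=1-2\varepsilon$. Multiplying by $2/\kappa$, we arrive at
\[
    \frac2\kappa\big(1+2\varepsilon-2h(\varepsilon)\big)\leq(1+4\varepsilon)\,d+2\log\frac d\delta.
\]
If $1-2h(\varepsilon)\geq0$, this implies (\ref{eq:threshold}), because $D\leq 2/\kappa$. Otherwise (\ref{eq:threshold}) is trivial.

For the last assertion, it suffices to consider the graphs in the sequence with $d\leq D$. Along these, $\log(d/\delta)=o(D)$ and $\varepsilon\to0$, so the claim follows on dividing (\ref{eq:threshold}) by $D$.
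\end{proof}

\subsection{Irregular graphs}\label{sec:irregular}
For an arbitrary positively curved graph, (\ref{eq:BM}) and Lemma \ref{lem:integer} give only $D\leq 2d^2$. We conclude with what the two volume estimates yield in this case.

\begin{cor}\label{cor:irregular}
Let $G$ be positively curved, with maximal degree $d\geq2$.
\begin{itemize}
    \item[(i)] If the degrees of $G$ take at most $k$ distinct values, then
    \[
        \vol(G)\leq d\,\big(e(2k+1)^{3/2}\big)^d.
    \]
    \item[(ii)] There is an absolute constant $C$ such that, in all cases,
    \[
        D\leq C\,d^{3/2}\sqrt{\log d}\qquad\text{and}\qquad\vol(G)\leq (Cd\log d)^{3d/4}.
    \]
\end{itemize}
\end{cor}
\begin{proof}
Let $\ell>0$. Applying Theorem \ref{thm:coding} with $\kappa=0$ and $p=\ell/(\ell+1)$, we see that
\begin{equation}\label{eq:ell}
    m(o)\leq\ell d\quad\text{implies}\quad\vol(G)\leq d\,\big(e(\ell+1)^{3/2}\big)^d.
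\end{equation}

(i) Let $f:=\dist(o,\cdot)$. By Lemma \ref{lem:MW}, $\Delta f$ strictly decreases along every geodesic from $o$. Its values after the initial value $1$ are fractions $a/d_x$ with an integer $a\in[-d_x,d_x)$. There are at most $2kd$ such fractions. Hence $m(o)\leq 2kd$, and (\ref{eq:ell}) applies with $\ell=2k$.

(ii) Take $\kappa=1/d^2$. Then $m(o)\leq d^2$ by Lemma \ref{lem:mean}, and (\ref{eq:ell}) with $\ell=d$ gives $\log\vol(G)=O(d\log d)$. From (\ref{eq:lower}) and $I(s)\geq s^2$, we get
\[
    m(o)^2\leq d^2\log\vol(G)=O(d^3\log d)
\]
for every $o$. The bound on $D$ follows from Lemma \ref{lem:mean}. The bound on the volume follows from a second use of (\ref{eq:ell}), now with $\ell=O(\sqrt{d\log d})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCH} S. Bai, H. Cheng and B. Hua, Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth, arXiv:2612.08697.

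\bibitem{BRT} B. Benson, P. Ralli and P. Tetali, Volume growth, curvature, and Buser-type inequalities in graphs, Int. Math. Res. Not. 2021 (2021), 17091--17139.

\bibitem{BJLLLV} G. Brooks, N. Johnson, W. Linz, X. Liu, L. Lu and W. Vaughn, On the classification of regular graphs with positive Lin-Lu-Yau curvature, arXiv:2609.08903.

\bibitem{CKKLMP} D. Cushing, S. Kamtue, J. Koolen, S. Liu, F. M\"unch and N. Peyerimhoff, Rigidity of the Bonnet-Myers inequality for graphs with respect to Ollivier Ricci curvature, Adv. Math. 369 (2020), 107188.

\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature, arXiv:2612.15157.

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, Ann. Probab. 32 (2004), 2702--2732.

\bibitem{ELL} R. Eldan, J. R. Lee and J. Lehec, Transport-entropy inequalities and curvature in discrete-space Markov chains, in: A Journey Through Discrete Mathematics, Springer, 2017, 391--406.

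\bibitem{FS} M. Fathi and Y. Shu, Curvature and transport inequalities for Markov chains in discrete spaces, Bernoulli 24 (2018), 672--698.

\bibitem{GLLY} E. G. K. M. Gamlath, X. Liu, L. Lu and X. Yuan, A tight bound on $\{C_3,C_5\}$-free connected graphs with positive Lin-Lu-Yau Ricci curvature, arXiv:2312.16593.

\bibitem{JMR} J. Jost, F. M\"unch and C. Rose, Liouville property and non-negative Ollivier curvature on graphs, arXiv:1903.10796.

\bibitem{LLY} Y. Lin, L. Lu and S.-T. Yau, Ricci curvature of graphs, Tohoku Math. J. 63 (2011), 605--627.

\bibitem{MW} F. M\"unch and R. K. Wojciechowski, Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds, Adv. Math. 356 (2019), 106759.

\bibitem{Oll} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, J. Funct. Anal. 256 (2009), 810--864.

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, J. Funct. Anal. 173 (2000), 361--400.

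\bibitem{Paeng} S.-H. Paeng, Volume and diameter of a graph and Ollivier's Ricci curvature, European J. Combin. 33 (2012), 1808--1819.

\bibitem{You} Z. You, A sharp volume estimate for triangle-free graphs with positive Lin-Lu-Yau curvature, arXiv:2612.21005.

\bibitem{Zhao} S. Zhao, Sharp growth exponents for graphs with nonnegative Lin-Lu-Yau curvature, arXiv:2612.33406.

\end{thebibliography}
\end{document}
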